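# A short proof of Abe's theorem on axisymmetric Euler flows in an infinite cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe proved that the Euler equations in an infinite circular cylinder have a global weak solution for axisymmetric data without swirl with $\omega_0^\theta/r\in L^q$, $3/2\le q<3$. The solution is Hölder continuous if also $\omega_0^\theta/r\in L^s$ with $s>3$, and unique if $s=\infty$. We give a short proof of the whole theorem. It uses no viscous approximation, no semigroups, no existence theory for smooth Euler flows and no pressure estimates.

## 1. Introduction

Let $(r,\theta,z)$ be cylindrical coordinates and let $\Pi=\{r<1\}\subset\mathbb R^3$. We consider
$$
\partial_tu+u\cdot\nabla u+\nabla\pi=0,\qquad \operatorname{div}u=0,\qquad u\cdot n|_{\partial\Pi}=0,\qquad u|_{t=0}=u_0 .
$$

Function spaces and spatial integrals are over $\Pi$ unless indicated, and $\|\cdot\|_m$ is the $L^m$ norm. The space $L^m_\sigma$ is the $L^m$ closure of the space $C^\infty_{c,\sigma}$ of smooth divergence-free fields with compact support in $\Pi$. The Helmholtz projection is $\mathbb P$. The symbol $BC_w$ means bounded and weakly continuous (weakly-$*$ for $L^\infty$).

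We call a field *symmetric* if it is axisymmetric without swirl, that is, $u=u^r(r,z)e_r+u^z(r,z)e_z$. Its vorticity is then
$$
\omega=\operatorname{curl}u=\omega^\theta e_\theta=\xi Z,\qquad \xi=\omega^\theta/r,\qquad Z=re_\theta=(-x_2,x_1,0).
$$
Note that $|Z|\le1$ in $\Pi$.

Fix $q\in[3/2,3)$ and define $p\in[3,\infty)$ by $1/p=1/q-1/3$. As in [1], a *weak solution* is a field $u\in BC_w([0,\infty);L^p_\sigma)$ with $\nabla u\in BC_w([0,\infty);L^q)$ such that
$$
\int_0^\infty\!\!\int\big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi\big)\,dx\,dt=-\int u_0\cdot\varphi(\cdot,0)\,dx \tag{1}
$$
for all $\varphi\in C^1_c(\overline\Pi\times[0,\infty))$ with $\operatorname{div}\varphi=0$ and $\varphi\cdot n|_{\partial\Pi}=0$. Test fields need not be symmetric.

**Theorem** (Abe [1, Theorem 1.2]). *Let $u_0\in L^p_\sigma$ be symmetric, with $\xi_0=\omega_0^\theta/r\in L^q$.*

*(i) There is a symmetric weak solution $u$.*

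*(ii) If also $\xi_0\in L^s$ with $3<s<\infty$, then $u\in BC([0,\infty);L^s)$, $\nabla u\in BC_w([0,\infty);L^s)$, $\partial_tu\in L^\infty(0,\infty;L^s)$, and*
$$\partial_tu+\mathbb P(u\cdot\nabla u)=0\quad\text{in }L^s\text{ for a.e. }t>0.$$
*For each $t\geq0$, $u(t)$ is bounded and Hölder continuous on $\overline\Pi$ with exponent $1-3/s$.*

*(iii) If also $\xi_0\in L^\infty$, then $\operatorname{curl}u\in BC_w([0,\infty);L^\infty)$ and $u$ is unique. Precisely, let $\tilde u$ be a weak solution with datum $u_0$, symmetric or not, and let $0<T<\infty$. If*

- *(a) $\operatorname{curl}\tilde u\in L^\infty(\Pi\times(0,T))$, or*
- *(b) $\tilde u\in L^\infty(0,T;W^{1,s})$ for some $s\in(3,\infty)$,*

*then $\tilde u=u$ on $[0,T]$.*

The uniqueness proof in [1] compares two solutions that have all the regularity in (i)–(iii). Such solutions satisfy both (a) and (b), so our formulation contains Abe's.

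### Previous work

The theory rests on the transport of $\xi$ by the flow, exploited by Ukhovskii and Yudovich [12]. In $\mathbb R^3$, weak solutions were constructed by Chae and Kim [3] for integrability exponents above $6/5$, and by Jiu, Liu and Niu [8] for $\xi_0\in L^1\cap L^q$, $q>1$. Danchin [5] proved existence and uniqueness in a bounded-vorticity class in $\mathbb R^3$ and in bounded domains. These results do not cover the infinite cylinder.

To my knowledge, Abe's proof is the only earlier proof of the theorem. It has four parts.

1. The Navier–Stokes equations with a slip condition are solved globally in $L^p$. This takes the Stokes semigroup and local theory of a companion paper [2], a proof that no swirl develops, and parabolic estimates for $\xi$, including a maximum principle in five dimensions.
2. The Biot–Savart law is estimated using heat kernel bounds and fractional and imaginary powers of the Laplacian.
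3. The viscosity is sent to zero with the Aubin–Lions theorem.
4. Uniqueness is derived from Yudovich's sharp elliptic estimate in bounded domains, growth bounds for the pressure, and a localized energy argument. The last two are used because the energy may be infinite.

### What is new

The contribution is the proof, which rests on three simplifications.

- **Approximate solutions come from ODE flows.** We move a smooth $\xi$ by a succession of fields in $C^\infty_{c,\sigma}$. Suitable fields exist by the definition of $L^2_\sigma$. All norms of $\xi$ are conserved exactly, and neither the wall nor the axis produces extra terms. An $L^2$ estimate makes the error in the Euler equations arbitrarily small, so one passage to the limit suffices. Proposition 3 replaces all of part 1.
- **The elliptic estimates reduce to textbook ones.** We use the barrier $(1-r^2)/4$ and the reflection $r\mapsto2-r$.
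- **The difference of two solutions has finite energy.** This follows from the time-integrated equation, even when $u_0\notin L^2$. The pressure estimates and the localized energy argument disappear.

Several ideas are borrowed. The formula $u=\operatorname{curl}(-\Delta_D)^{-1}\omega$ and summation over slabs appear in [1]. Time stepping is classical. Crippa and Stefani [4] combine it with Arzelà–Ascoli compactness in their elementary two-stage construction of planar flows. Working in an affine space modelled on $L^2$ is familiar from the planar theory [9, Chapter 3]. The final differential inequality is Yudovich's [13].

The separate results of [1] on the Navier–Stokes equations are neither used nor reproved.

## 2. Standard tools

Besides the maximum principle and the Sobolev, Morrey, Rellich and Arzelà–Ascoli theorems, we use three linear facts.

**(H) Helmholtz decomposition** ([10]; see also [6]). This is already needed to state the theorem. For $1<m<\infty$, $L^m_\sigma$ consists of the divergence-free fields in $L^m$ with zero normal trace. The operator $\mathbb P$ is a bounded projection of $L^m$ onto $L^m_\sigma$, orthogonal for $m=2$. Its kernel consists of the gradients in $L^m$. Since $\Pi$ is convex, these are the curl-free fields. The projections for different $m$ agree on common domains; a short verification is in Remark 3.

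A field that annihilates $C^\infty_{c,\sigma}$ is curl-free. Hence:

> **(H₀)** A field in $L^m_\sigma$ that is curl-free, or that annihilates $C^\infty_{c,\sigma}$, is zero.

**(E) Local elliptic estimate** [7, Theorem 9.13]. Let $S_k=\Pi\cap\{|z|<k\}$. If $1<m<\infty$ and $\phi\in C^\infty(\overline\Pi)$ vanishes on $\partial\Pi$, then
$$\|\phi\|_{W^{2,m}(S_1)}\le C_m\big(\|\Delta\phi\|_{L^m(S_2)}+\|\phi\|_{L^m(S_2)}\big).$$
We need no information about $C_m$.

**(CZ) Calderón–Zygmund inequality in $\mathbb R^3$** [11, Chapters II–III]. For $2\le m<\infty$ and $U\in W^{1,m}(\mathbb R^3;\mathbb R^3)$,
$$\|\nabla U\|_{L^m(\mathbb R^3)}\le Cm\big(\|\operatorname{div}U\|_{L^m(\mathbb R^3)}+\|\operatorname{curl}U\|_{L^m(\mathbb R^3)}\big),$$
with $C$ absolute. This is the $O(m)$ bound for second-order Riesz transforms.

We also record two elementary observations.

*Symmetry.* Let $\mathcal O\cong O(2)$ be the group of orthogonal maps of $\mathbb R^3$ that fix $e_z$. A field $v$ is symmetric exactly when $v(Rx)=Rv(x)$ for all $R\in\mathcal O$. It has the form $a(r,z)e_\theta$ exactly when $v(Rx)=(\det R)Rv(x)$ for all $R\in\mathcal O$.

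*Integration by parts.* Let $w\in W^{1,3/2}_{\rm loc}(\overline\Pi)$ and $\varphi\in W^{1,4}_{\rm loc}(\overline\Pi)$ be divergence-free and tangent to $\partial\Pi$. Then
$$
\int(\operatorname{curl}w\times w)\cdot\varphi=-\int w\otimes w:\nabla\varphi, \tag{2}
$$
provided both integrands and $|w|^2|\varphi|$ are in $L^1$. Indeed, $Y=(w\cdot\varphi)w-\frac12|w|^2\varphi$ belongs to $W^{1,1}_{\rm loc}(\overline\Pi)\cap L^1$ and is tangent to $\partial\Pi$. Its divergence is the sum of the two integrands. Apply the divergence theorem on $S_k$, along a sequence $k\to\infty$ for which $\int_{\Pi\cap\{|z|=k\}}|Y|\to0$.

## 3. The Biot–Savart law

Let $\mathcal D$ be the space of axisymmetric scalar functions in $C_c^\infty(\Pi)$.

**Lemma 1.** *There is a linear map $K$ from $\mathcal D$ to smooth symmetric fields on $\overline\Pi$ such that, for all $1<m<\infty$,*
$$K\xi\in L^m_\sigma,\qquad \operatorname{curl}K\xi=\xi Z,\qquad \|K\xi\|_{W^{1,m}}\le C_m\|\xi\|_m .$$

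*Proof.* Let $G$ be the Dirichlet Green function of $\Pi$, so that $0\le G(x,y)=G(y,x)\le(4\pi|x-y|)^{-1}$. For $f\in C_c^\infty(\Pi)$, the potential $Gf\in C^\infty(\overline\Pi)$ solves $-\Delta Gf=f$ and vanishes on $\partial\Pi$ and at infinity.

Since $-\Delta(1-r^2)=4$, the maximum principle gives $|Gf|\le\frac14(1-r^2)\|f\|_\infty$. Thus $\int G(x,y)\,dy\le\frac14$. By the symmetry of $G$ and Schur's test, $\|Gf\|_m\le\frac14\|f\|_m$. Apply (E) to the integer translates of $Gf$ in $z$ and sum the $m$-th powers. This gives
$$\|Gf\|_{W^{2,m}}\le C_m\|f\|_m .$$

Put $\phi=G(\xi Z)$, componentwise, and $K\xi=\operatorname{curl}\phi$. The asserted bound follows from $|Z|\le1$. Since $G(Rx,Ry)=G(x,y)$ for $R\in\mathcal O$, the field $\phi$ has the form $a(r,z)e_\theta$, as $\xi Z$ does. Therefore $\operatorname{div}\phi=0$ and $\operatorname{curl}K\xi=-\Delta\phi=\xi Z$. Finally,
$$K\xi=-\partial_za\;e_r+r^{-1}\partial_r(ra)\,e_z$$
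is symmetric and divergence-free. It is tangent to $\partial\Pi$ because $a(1,z)=0$. ∎

The next lemma is needed only for uniqueness.

**Lemma 2.** *If $2\le m<\infty$ and $u\in W^{1,m}\cap L^m_\sigma$ is symmetric, then*
$$\|\nabla u\|_m\le Cm\big(\|\operatorname{curl}u\|_m+\|u\|_m\big),$$
*with $C$ absolute.*

*Proof.* For $1<r<3/2$ put $\rho=2-r$, and extend $u$ by
$$\bar u=-u^r(\rho,z)e_r+u^z(\rho,z)e_z .$$
The traces on $r=1$ agree, since $u^r=0$ there. In the added shell, $\operatorname{div}u=0$ and direct differentiation give
$$\operatorname{curl}\bar u=-\omega^\theta(\rho,z)e_\theta,\qquad \operatorname{div}\bar u=-\Big(\frac1\rho+\frac1r\Big)u^r(\rho,z).$$
Both $1/\rho+1/r$ and the volume ratio $r/\rho$ are at most $3$. Apply (CZ) to $\chi(r)\bar u$, where $\chi$ is a fixed smooth cutoff equal to $1$ for $r\le1$ and to $0$ for $r\ge4/3$. ∎

## 4. Approximate solutions

**Proposition 3.** *Let $\zeta\in\mathcal D$ and $\varepsilon>0$. There are functions $\xi(t)\in\mathcal D$, $t\ge0$, with*
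$$\xi(0)=\zeta,\qquad \|\xi(t)\|_m=\|\zeta\|_m\quad(1\le m\le\infty),$$
*such that $u=K\xi$ is continuous and piecewise $C^1$ in time with values in $L^2$, and*
$$\|\partial_tu+\mathbb P(\omega\times u)\|_2\le\varepsilon\quad\text{for a.e. }t>0,\qquad \omega=\operatorname{curl}u .$$

*Proof.* Fix $h\in(0,1]$ and put $t_k=kh$. Suppose that $\xi(t_k)\in\mathcal D$ has been defined. Since $u(t_k)=K\xi(t_k)\in L^2_\sigma$, there is $v\in C^\infty_{c,\sigma}$ with
$$\|v-u(t_k)\|_2\le h .$$
Replace $v$ by the average of $R^{-1}v(R\,\cdot)$ over $R\in\mathcal O$. Then $v\in C^\infty_{c,\sigma}$ is symmetric, and the inequality persists because $u(t_k)$ is symmetric.

Let $\Phi_t$ be the flow of $v$. It preserves $\Pi$ and volume, commutes with $\mathcal O$, and is the identity outside a compact subset of $\Pi$. For $t_k\le t\le t_{k+1}$ define
$$\xi(t)=\xi(t_k)\circ\Phi_{t_k-t}.$$
Then $\xi(t)\in\mathcal D$, all its $L^m$ norms are constant, and $\partial_t\xi+v\cdot\nabla\xi=0$. By Lemma 1, $u=K\xi$ is $C^1$ on this interval, with $\partial_tu=K\partial_t\xi\in L^2_\sigma$. Induction on $k$ defines $\xi$ for all $t\ge0$.

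It remains to estimate the error on $[t_k,t_{k+1}]$. Differentiating $v(Rx)=Rv(x)$ in the angle of rotation gives $Z\cdot\nabla v=v\cdot\nabla Z$. Since $\omega=\xi Z$ and $v$ are divergence-free,
$$\operatorname{curl}(\omega\times v)=v\cdot\nabla\omega-\omega\cdot\nabla v=(v\cdot\nabla\xi)Z=-\partial_t\omega .$$
So $\partial_tu+\omega\times v$ is curl-free, and (H) yields
$$\partial_tu=-\mathbb P(\omega\times v).$$

Put $A=\|\zeta\|_\infty$ and $B=C_2\|\zeta\|_2+1$. Then $|\omega|\le A$ and $\|v\|_2\le B$. Hence $\|\partial_tu\|_2\le AB$ and $\|u(t)-v\|_2\le(AB+1)h$. It follows that
$$\|\partial_tu+\mathbb P(\omega\times u)\|_2=\|\mathbb P(\omega\times(u-v))\|_2\le A(AB+1)h .$$
This bound is independent of $k$, and is at most $\varepsilon$ for small $h$. ∎

The step $h$ may depend on $\|\zeta\|_\infty$. This costs nothing, because we choose $h$ after smoothing the datum.

## 5. Existence: proof of (i)

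Multiply $\xi_0$ by the indicator of $\{r<1-2/j,\ |z|<j\}$, $j\geq3$, and convolve with a nonnegative radial mollifier of radius $1/j$. This gives $\zeta_j\in\mathcal D$ with $\zeta_j\to\xi_0$ in $L^q$ and $\|\zeta_j\|_m\le\|\xi_0\|_m$ for all $m$.

Let $u_j$ be given by Proposition 3 with $\zeta=\zeta_j$ and $\varepsilon=1/j$. For all $t\ge0$ and $1<m<\infty$,
$$
\|u_j(t)\|_{W^{1,m}}\le C_m\|\xi_0\|_m,\qquad \|\operatorname{curl}u_j(t)\|_\infty\le\|\xi_0\|_\infty, \tag{3}
$$
where the right sides may be infinite. In particular, $u_j(t)$ is bounded in $W^{1,q}\subset L^p$, uniformly in $j$ and $t$.

Let $\varphi$ be a test field as in (1), or a time-independent field in $C^\infty_{c,\sigma}$. Then $\varphi(t)\in L^2_\sigma$, so Proposition 3 and (2) give, for a.e. $t$,
$$
\Big|\frac d{dt}\int u_j\cdot\varphi-\int\big(u_j\cdot\partial_t\varphi+u_j\otimes u_j:\nabla\varphi\big)\Big|\le\frac{\|\varphi(t)\|_2}{j}. \tag{4}
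$$

Choose a sequence $\varphi_i\in C^\infty_{c,\sigma}$ dense in $L^{q'}_\sigma$, where $q'=q/(q-1)$. By (4), for each $i$ the functions $t\mapsto\int u_j(t)\cdot\varphi_i$ are uniformly bounded and uniformly Lipschitz. By Arzelà–Ascoli, they converge locally uniformly for every $i$ along one diagonal subsequence.

By (H₀), an element of $L^q_\sigma$ is determined by its pairings with the $\varphi_i$. Thus, for each $t$, the bounded sequence $u_j(t)$ has exactly one weak limit point in $W^{1,q}$:
$$u_j(t)\rightharpoonup u(t)\quad\text{in }W^{1,q}\text{ for every }t\ge0 .$$
The limit is symmetric and lies in $L^q_\sigma\cap L^p_\sigma$. Its pairings with the $\varphi_i$ are continuous in $t$, so the same limit-point argument shows that $u\in BC_w([0,\infty);W^{1,q})$. Hence also $u\in BC_w([0,\infty);L^p_\sigma)$.

We have $\operatorname{curl}u(0)=\lim\zeta_jZ=\operatorname{curl}u_0$. By (H₀) in $L^p$, $u(0)=u_0$.

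Since $p>2$, Rellich's theorem gives $u_j(t)\to u(t)$ in $L^2(S_k)$ for every $k$ and $t$. Integrate (4) in time and use dominated convergence. This gives (1) and proves (i). ∎

The bounds (3) pass to the limit for each $t$. Together with weak continuity in $W^{1,q}$, they give
$$
\begin{aligned}
u&\in BC_w([0,\infty);W^{1,m})&&\text{if }\xi_0\in L^m,\ 1<m<\infty,\\
\operatorname{curl}u&\in BC_w([0,\infty);L^\infty)&&\text{if }\xi_0\in L^\infty .
\end{aligned}\tag{5}
$$

## 6. Regularity: proof of (ii)

**Lemma 4.** *Let $u$ be any weak solution, $\omega=\operatorname{curl}u$, and $1<m<\infty$. If $u$ and $\omega\times u$ belong to $L^\infty(0,T;L^m)$, then*
$$
u(t)=u_0-\int_0^t\mathbb P(\omega\times u)\,d\tau\quad\text{in }L^m,\qquad 0\le t\le T. \tag{6}
$$

*Proof.* Test (1) with $\eta(t)\varphi(x)$, where $\varphi\in C^\infty_{c,\sigma}$. By (2) and weak continuity,
$$\int(u(t)-u_0)\cdot\varphi=-\int_0^t\!\!\int(\omega\times u)\cdot\varphi\qquad\text{for every }t\in[0,T].$$
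In particular $u(0)=u_0$, by (H₀). Weak continuity also gives $u(t)\in L^m$, hence $u(t)\in L^m_\sigma$, for every $t\in[0,T]$. So the difference of the two sides of (6) lies in $L^m_\sigma$ and annihilates $C^\infty_{c,\sigma}$. It vanishes by (H₀). ∎

Now let $\xi_0\in L^s$ with $3<s<\infty$. By (5), $u\in BC_w([0,\infty);W^{1,s})$. By Morrey's inequality, $u(t)$ is bounded and Hölder continuous on $\overline\Pi$ with exponent $1-3/s$, uniformly in $t$. Hence $\omega\times u\in L^\infty(0,\infty;L^s)$.

By Lemma 4, $u$ is Lipschitz from $[0,\infty)$ to $L^s$, and $\partial_tu=-\mathbb P(\omega\times u)$ for a.e. $t$. Finally, $u\cdot\nabla u-\omega\times u=\frac12\nabla|u|^2$ is a gradient in $L^s$, so $\mathbb P(\omega\times u)=\mathbb P(u\cdot\nabla u)$. This proves (ii). ∎

## 7. Uniqueness: proof of (iii)

Let $\xi_0\in L^q\cap L^\infty$. The assertion about $\operatorname{curl}u$ is in (5). By (5) and (ii), both $u$ and $\omega$ are bounded in $L^3\cap L^\infty$. Lemma 2 therefore gives a constant $M$ with
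$$
\|\nabla u(t)\|_m\le Mm\qquad(3\le m<\infty,\ t\ge0). \tag{7}
$$

Let $\tilde u$ satisfy (a) or (b). Put
$$\tilde\omega=\operatorname{curl}\tilde u,\qquad \tilde F=\tilde\omega\times\tilde u,\qquad F=\omega\times u,\qquad w=\tilde u-u .$$
All bounds below are uniform for a.e. $t\in(0,T)$.

**Step 1: $w$ has finite energy.** In case (a), $\tilde\omega$ is bounded in $L^q\cap L^\infty$ and $\tilde u$ in $L^p$. Since $q<3\le p$, Hölder's inequality bounds $\tilde F$ in $L^p\cap L^3$. In case (b), $\tilde\omega$ is bounded in $L^q\cap L^s$ and $\tilde u$ in $L^s\cap L^\infty$, so $\tilde F$ is bounded in $L^s\cap L^3$.

Thus (6) holds for $\tilde u$, with $m=p$ or $m=s$. Since $u_0\in L^3$ and $\tilde F$ is bounded in $L^3$, formula (6) bounds $\tilde u$ in $L^3$. Hölder's inequality now bounds $\tilde F$ in $L^a$, where $1/a=1/q+1/3$ and so $1\le a<2$. By interpolation with $L^3$, $\tilde F$ is bounded in $L^2$.

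The same applies to $u$ and $F$. Consequently
$$w(t)=-\int_0^t\mathbb P(\tilde F-F)\,d\tau$$
is Lipschitz from $[0,T]$ to $L^2_\sigma$, is bounded in $L^3$, and vanishes at $t=0$.

**Step 2: Yudovich's argument.** Since $\tilde F-F=\tilde\omega\times w+\operatorname{curl}w\times u$, we have pointwise
$$(\tilde F-F)\cdot w=-(\operatorname{curl}w\times w)\cdot u .$$
This function is integrable by Step 1. So are $|w|^2|u|$ and $|w|^2|\nabla u|$, because $w,u,\nabla u\in L^3$. Thus (2) applies with $\varphi=u$, and the Lipschitz function $E(t)=\|w(t)\|_2^2$ satisfies
$$E'=-2\int(\tilde F-F)\cdot w=-2\int w\otimes w:\nabla u\qquad\text{a.e.}$$

For $m\ge6$, Hölder's inequality, interpolation and (7) give
$$E'\le2\|\nabla u\|_m\|w\|_{2m/(m-1)}^2\le2Mm\,\|w\|_3^{6/m}E^{1-3/m}\le Lm\,E^{1-3/m},$$
where $L>0$ is independent of $m$ and $t$. Hence $\frac d{dt}(E+\delta)^{3/m}\le3L$ for every $\delta>0$. If $E(t_0)=0$, integrating and letting $\delta\to0$ gives
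$$E(t)\le\big(3L(t-t_0)\big)^{m/3}\qquad(t_0\le t\le T).$$
Let $m\to\infty$. Then $E=0$ on $[t_0,t_0+1/(6L)]\cap[0,T]$. Starting from $t_0=0$, finitely many repetitions give $w=0$ on $[0,T]$. The theorem is proved. ∎

## 8. Remarks

**1. A wider range for existence.** Section 5 uses the lower bound on $q$ only through $p>2$. It therefore proves (i), without change, for all $q\in(6/5,3)$.

**2. Energy conservation.** Suppose that $q\le2$ and $\xi_0\in L^q\cap L^s$ for some $s>3$. Then $u$ and $\omega\times u$ are bounded in $L^2$. Lemma 4 with $m=2$ and the identity $(\omega\times u)\cdot u=0$ give $\|u(t)\|_2=\|u_0\|_2$ for all $t$. In [1, Theorem 1.3] this equality is obtained for $s=\infty$.

**3. The projection $\mathbb P$ does not depend on the exponent.** For completeness we verify this standard part of (H). Let $f\in L^a\cap L^b$ with $1<a,b<\infty$. The difference of its two projections is a gradient $\nabla g\in L^a_\sigma+L^b_\sigma$. Hence $\int\nabla g\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(\overline\Pi)$.

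Take $\psi=e(x_1,x_2)\eta(z)$, where $e$ is a Neumann eigenfunction of the unit disc $D$ with eigenvalue $\lambda\ge0$. Then $c(z)=\int_Dg\,e$ solves $c''=\lambda c$, and $c'\in L^a(\mathbb R)+L^b(\mathbb R)$. This forces $c'=0$ and $\lambda c=0$. Every function in $C_c^\infty(D)$ has a uniformly convergent expansion in these eigenfunctions, so $g$ is constant.

## References

1. K. Abe, *Vanishing viscosity limits for axisymmetric flows with boundary*, J. Math. Pures Appl. 137 (2020), 1–32. Theorem numbers refer to arXiv:1806.04811.
2. K. Abe, *The Navier–Stokes equations with the Neumann boundary condition in an infinite cylinder*, Manuscripta Math. 160 (2019).
3. D. Chae and N. Kim, *Axisymmetric weak solutions of the 3-D Euler equations for incompressible fluid flows*, Nonlinear Anal. 29 (1997), 1393–1404.
4. G. Crippa and G. Stefani, *An elementary proof of existence and uniqueness for the Euler flow in localized Yudovich spaces*, arXiv:2110.15648.
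5. R. Danchin, *Axisymmetric incompressible flows with bounded vorticity*, Russian Math. Surveys 62 (2007), 475–496.
6. R. Farwig, *Weighted $L^q$-Helmholtz decompositions in infinite cylinders and in infinite layers*, Adv. Differential Equations 8 (2003), 357–384.
7. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
8. Q. Jiu, J. Liu and D. Niu, *Global existence of weak solutions to the 3D incompressible axisymmetric Euler equations without swirl*, arXiv:1605.06740.
9. A. J. Majda and A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.
10. H. Sohr and G. Thäter, *Imaginary powers of second order differential operators and $L^q$-Helmholtz decomposition in the infinite cylinder*, Math. Ann. 311 (1998), 577–602.
11. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
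12. M. R. Ukhovskii and V. I. Yudovich, *Axially symmetric flows of ideal and viscous fluids filling the whole space*, J. Appl. Math. Mech. 32 (1968), 52–61.
13. V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032–1066.
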